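\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\Ospin}{\Omega^{\mathrm{spin}}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}

\title[PSC and deficiency]{Positive scalar curvature and the deficiency of the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to stable diffeomorphism with fixed Euler characteristic, which closed oriented $4$-manifolds with locally indicable fundamental group $\pi$ admit positive scalar curvature. Apart from a bordism condition, the only constraint is the inequality $\chi-|\sigma|\geq 2-2\df(\pi)$. The geometric input is the decomposition theorem of Bamler--Li--Mantoulidis. For these groups we obtain a solution of the geography problem for positive scalar curvature, and a homotopy classification of rational homology $S^1\times S^3$'s with positive scalar curvature. A version of the inequality holds for every fundamental group. It is a homotopy invariant obstruction, and an explicit example shows that it is not a bordism invariant one.
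\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Stable diffeomorphism and deficiency}
In dimension at least five, the existence of a metric of positive scalar curvature (PSC) depends only on a bordism class over the fundamental group \cite{GL,RS}. In dimension four, Seiberg--Witten theory gives further obstructions. For homology $S^1\times S^3$'s these were found by J.~Lin \cite{Lin} and by Konno and Taniguchi \cite{KT20,KT}, who determined the local equivalence class of a rational homology sphere cross-section of such a spin PSC manifold. All of these are necessary conditions. The problem behind them is to describe the PSC $4$-manifolds with a given fundamental group, and in this paper we give necessary and sufficient conditions for a large class of groups.

Unless stated otherwise, $4$-manifolds are smooth, closed, connected and oriented. We call $X$ and $X'$ \emph{stably diffeomorphic} if
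\[
X\# n(S^2\times S^2)\cong X'\# n(S^2\times S^2)
\]
as oriented manifolds for some $n$. The same $n$ appears on both sides, so the Euler characteristic $\chi$ and the signature $\sigma$ are invariants of this relation.

The \emph{deficiency} $\df(\pi)$ of a finitely presented group is the maximum of $g-r$ over its presentations with $g$ generators and $r$ relators. Each presentation is the spine of a $5$-dimensional handlebody with handles of index at most two. We call a $4$-manifold \emph{standard} if it is the boundary of such a handlebody, possibly summed with copies of $\CP$ of one orientation. Standard manifolds admit PSC metrics by the surgery theorem \cite{GL,SY}, and Carr \cite{Ca} used such boundaries to realize every finitely presented group.

A group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$. Free groups, orientable surface groups, torsion-free nilpotent groups, right-angled Artin groups, classical knot groups and torsion-free one-relator groups have this property. The class is closed under extensions and free products.

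\subsection{Main theorem}
Let $c\colon X\to B\pi$ classify the universal cover $\widetilde X$. We say that $X$ \emph{satisfies \textup{(B)}} if either $\widetilde X$ is not spin and $c_*[X]=0$ in $H_4(\pi;\Z)$, or $\widetilde X$ is spin and $X$ is null-bordant in its normal $1$-type (see Definition~\ref{def:B}). For spin $X$ this says that $[X,c]=0$ in $\Ospin_4(B\pi)$ for some spin structure.

\begin{theo}\label{main}
Let $X$ be a $4$-manifold whose fundamental group $\pi$ is locally indicable. Then the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is stably diffeomorphic to a manifold admitting a PSC metric.
\item[(ii)] $X$ is stably diffeomorphic to a standard manifold.
\item[(iii)] $X$ satisfies \textup{(B)} and
\begin{equation}\label{ineq}
\chi(X)-|\sigma(X)|\ \geq\ 2-2\df(\pi).
\end{equation}
\end{itemize}
\end{theo}

For the class of $4$-manifolds studied in \cite{Lin,KT20,KT}, the stabilizations can be cancelled up to homotopy.

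\begin{theo}\label{S1S3}
Let $X$ be a rational homology $S^1\times S^3$ whose fundamental group $\pi$ is locally indicable.
\begin{itemize}
\item[(i)] If $X$ admits a PSC metric, then $\df(\pi)=1$, and $X$ is homotopy equivalent to the boundary of a $5$-dimensional thickening of an aspherical $2$-complex.
\item[(ii)] The homotopy types arising in \textup{(i)} correspond bijectively to the isomorphism classes of pairs $(\pi,w)$, where $\pi$ is a finitely presented locally indicable group with $b_1(\pi)=\df(\pi)=1$, and $w\in H^2(\pi;\F_2)$.
\item[(iii)] If $X$ is an integral homology $S^1\times S^3$, then $X$ is homotopy equivalent to a PSC manifold if and only if $\df(\pi)=1$.
\end{itemize}
\end{theo}

No rational homology sphere cross-section is assumed here. In case (iii), once the deficiency is one, any further obstruction, such as that of \cite{KT}, can only distinguish manifolds within a homotopy type that contains a PSC manifold.

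\begin{rem}\label{rem:limits}
These theorems do not classify PSC $4$-manifolds up to diffeomorphism, and they do not cover all groups. The word ``stably'' cannot be removed from Theorem~\ref{main}, since the blown-up $K3$ surface satisfies (iii). The inequality \eqref{ineq} can fail in the presence of torsion, for instance for the product of $S^1$ with a lens space. We do not know whether Theorem~\ref{main} holds for all torsion-free groups. A positive answer to \cite[Question~1.7]{BLM} would give this, with the same proof.
\end{rem}

\subsection{Obstructions to PSC metrics}
The geography problem asks for the pairs $(\chi,\sigma)$ realized by $4$-manifolds with a given fundamental group \cite{HW,KL}. Its PSC version was studied by Mantione and Torres \cite{MT}, who introduced the least Euler characteristic $q_{>0}(\pi)$ of a PSC $4$-manifold with fundamental group $\pi$.

\begin{cor}\label{geography}
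Let $\pi$ be a finitely presented locally indicable group. A pair of integers $(\chi,\sigma)$ is realized by a PSC $4$-manifold with fundamental group $\pi$ if and only if
\[
\chi\equiv\sigma \pmod 2\quad\text{and}\quad \chi-|\sigma|\geq 2-2\df(\pi).
\]
In particular, $q_{>0}(\pi)=2-2\df(\pi)$.
\end{cor}

\begin{proof}
Necessity follows from Theorem~\ref{main} and Poincar\'e duality. Conversely, by adding trivial relators to a presentation of maximal deficiency, we find a presentation with $2-2(g-r)=\chi-|\sigma|$. A standard manifold of signature $\sigma$ built from it has Euler characteristic $\chi$.
\end{proof}

The upper bound $q_{>0}(\pi)\leq 2-2\df(\pi)$ is well known. The earlier lower bounds that we know are homological. If $c_*[X]$ vanishes rationally, then $H^2(\pi;\Q)$ is isotropic in $H^2(X;\Q)$, and hence $\chi-|\sigma|\geq 2(1-b_1(\pi)+b_2(\pi))$. This vanishing has recently been announced for all PSC manifolds \cite{OA}, a result we do not use. Chen and Zhang \cite[Section~6]{CZ} compute $q_{>0}$ in cases where a bound of this type meets the upper bound. Theorem~\ref{example} below shows that no argument using only the bordism class can prove \eqref{ineq}.

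The inequality comes from a statement that needs no hypothesis on the fundamental group.

\begin{theo}\label{factor}
Let $X$ be a $4$-manifold admitting a PSC metric. Then $\pi_1(X)$ has a finitely presented quotient $G$ such that
\[
\chi(X)-|\sigma(X)|\geq 2-2\df(G),
\]
and every homomorphism from $\pi_1(X)$ to a locally indicable group factors through $G$.
\end{theo}

We record two consequences. We write $b_i(-;L)$ for the dimension of homology with local coefficients $L$.

\begin{cor}\label{twisted}
Let $X$ be a $4$-manifold admitting a PSC metric. Let $\pi_1(X)\to Q$ be a homomorphism to a locally indicable group, and let $L$ be a representation of $Q$ of finite dimension $d$ over any field. Then
\[
\frac d2\bigl(\chi(X)-|\sigma(X)|\bigr)\ \geq\ b_0(X;L)-b_1(X;L)+\rank\bigl(H_2(X;L)\to H_2(Q;L)\bigr).
\]
\end{cor}

\begin{proof}
Take $G$ from Theorem~\ref{factor}, and a presentation complex $K$ of $G$ with $\chi(K)=1-\df(G)$. The left-hand side is at least
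\[
d\,\chi(K)=b_0(G;L)-b_1(G;L)+b_2(K;L).
\]
Since $G$ is a quotient of $\pi_1(X)$, we have $b_0(G;L)=b_0(X;L)$ and $b_1(G;L)\leq b_1(X;L)$. Finally, $H_2(K;L)$ maps onto $H_2(G;L)$, and the map in the statement factors through $H_2(G;L)$.
\end{proof}

\begin{cor}
If $X$ admits a PSC metric and $\chi(X)<|\sigma(X)|$, then a subgroup of finite index in $\pi_1(X)$ maps onto a non-abelian free group.
\end{cor}

\begin{proof}
The group $G$ has deficiency at least two, so it has this property by Baumslag--Pride \cite{BP}. The property passes from $G$ to $\pi_1(X)$.
\end{proof}

\subsection{Outline of the proof of the main theorem}
All of the analysis that we need is contained in the theorem of Bamler, Li and Mantoulidis \cite{BLM}, which rests on the minimal hypersurface method of Schoen and Yau \cite{SY}. It expresses a PSC manifold $X$ as the result of surgeries on circles in a manifold $M$, where $M$ is a graph of pieces with $b_1=0$.

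The fundamental groups of the pieces are not controlled, but they must die in any locally indicable group. Hence the loops of the graph and the surgery circles are the generators and the relators of a presentation of $\pi$. The same two numbers appear in $\chi(X)$, and this gives \eqref{ineq}. A count of this kind was made in \cite[Section~5]{BLM} for the product of $S^1$ with a lens space, to show that orbifolds are needed in the decomposition. Since the map $M\to B\pi$ factors through a graph, we also obtain (B).

The converse uses Kreck's stable classification \cite{Kr}. For Theorem~\ref{S1S3} we add Howie's asphericity criterion \cite{Ho} and a cancellation argument. The latter is close in spirit to the work of Hambleton--Kreck--Teichner \cite{HKT} and Hillman \cite{Hi} on $2$-dimensional fundamental groups.

\subsection{Examples}
The next theorem shows that \eqref{ineq} does not follow from (B).

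\begin{theo}\label{example}
There is a spin $4$-manifold $X$ with $\chi(X)=6$ and $\sigma(X)=0$, whose fundamental group $\pi$ is metabelian and locally indicable, with the following properties:
\begin{itemize}
\item[(i)] $[X,c]=0$ in $\Ospin_4(B\pi)$, and $X\times S^1$ admits a PSC metric.
\item[(ii)] $q_{>0}(\pi)=12$. In particular, no $4$-manifold homotopy equivalent to $X$ admits a PSC metric.
\item[(iii)] Let $N$ be any $4$-manifold with $H_1(N;\F_7)=0$ and $\min\{b^+(N),b^-(N)\}\leq2$. Then no $4$-manifold homotopy equivalent to $X\#N$ admits a PSC metric.
\end{itemize}
\end{theo}

Rosenberg's $S^1$-stability conjecture is known to fail in dimension four by Seiberg--Witten theory \cite{Ro,Le}. Kumar and Sen \cite{KS} proved it up to homeomorphism for simply connected $4$-manifolds, and suggested that exotic structures are the only cause of its failure. For the manifold above the cause lies in $\pi_1$ and $\chi$.

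\subsection{Outline of this paper}
Section~\ref{sec:prelim} collects what we need about standard manifolds, normal $1$-types and the decomposition theorem. In Section~\ref{sec:pres} we extract a presentation and a null-bordism from a PSC metric, and prove Theorem~\ref{factor}. Theorems~\ref{main}, \ref{S1S3} and \ref{example} are proved in Sections~\ref{sec:main}, \ref{sec:S1S3} and \ref{sec:ex}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
For $k<0$, the symbol $k\CP$ means the sum of $|k|$ copies of $\overline{\mathbb{CP}}{}^2$.

Let $K$ be the $2$-complex of a presentation of $\pi$ with $g$ generators and $r$ relators, so that $\chi(K)=1-g+r$. Attach $2$-handles to $\natural_g(S^1\times D^4)$ along circles representing the relators. The result is an oriented $5$-manifold homotopy equivalent to $K$. Changing the framing of one handle changes its class $w_2$ by the cochain dual to the corresponding $2$-cell. Hence, for any $w\in H^2(K;\F_2)$, we may choose the framings so that $w_2=w$. We denote such a handlebody by $W(K,w)$ and set
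\[
D(K,w)=\partial W(K,w).
\]
The handlebody is built from its boundary by handles of index at least three, so the inclusion $D(K,w)\to W(K,w)$ is $2$-connected. The standard manifold $D(K,w)\#k\CP$ therefore has fundamental group $\pi$, signature $k$, and Euler characteristic $2\chi(K)+|k|$.

For a connected complex $Z$ with fundamental group $\pi$, we shall use the exact sequence
\begin{equation}\label{hopf}
0\to H^2(\pi;\F_2)\to H^2(Z;\F_2)\to \Hom(\pi_2(Z),\F_2).
\end{equation}

\subsection{Normal $1$-types}
We recall the normal $1$-type $\xi\colon B\to BSO$ of a $4$-manifold $X$ from \cite{Kr}; see also \cite{HKT}.

If $\widetilde X$ is not spin, then $B=B\pi\times BSO$. The bordism group is $\Omega_4(\xi)\cong\Z\oplus H_4(\pi;\Z)$, with coordinates $\sigma(X)$ and $c_*[X]$.

If $\widetilde X$ is spin, then $w_2(X)=c^*w_X$ for a unique $w_X\in H^2(\pi;\F_2)$, by \eqref{hopf}. In this case $B$ is the homotopy pullback of
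\[
B\pi\xrightarrow{\ w_X\ }K(\F_2,2)\xleftarrow{\ w_2\ }BSO.
\]
Here $\pi_1(B)=\pi$, $\pi_2(B)=0$, and the homotopy fibre of $\xi$ is aspherical. By the last property, a $\xi$-structure on a $4$-manifold extends over any cobordism obtained from it by attaching $3$-handles.

In both cases a \emph{normal $1$-smoothing} is a $2$-connected lift $X\to B$ of the stable normal bundle.

\begin{theo}[{\cite[Theorem~C]{Kr}}]\label{kreck}
Two $4$-manifolds with the same Euler characteristic and the same normal $1$-type are stably diffeomorphic if they admit bordant normal $1$-smoothings.
\end{theo}

\begin{defi}\label{def:B}
If $\widetilde X$ is not spin, then $X$ satisfies (B) when $c_*[X]=0$. If $\widetilde X$ is spin, then $X$ satisfies (B) when some normal $1$-smoothing of $X$ is zero in $\Omega_4(\xi)$.
\end{defi}

\begin{lem}\label{Bstable}
Condition \textup{(B)} is invariant under stable diffeomorphism.
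\end{lem}

\begin{proof}
Summing with $S^2\times S^2$ changes neither the normal $1$-type nor $c_*[X]$. This settles the first case.

In the second case, a normal $1$-smoothing of $X$ gives a bordant one of $X\#(S^2\times S^2)$. Conversely, $X$ is obtained from $X\#(S^2\times S^2)$ by attaching a $3$-handle. A normal $1$-smoothing extends over this handle. Its restriction to $X$ is an isomorphism on $\pi_1$, and so it is $2$-connected because $\pi_2(B)=0$.
\end{proof}

\subsection{The decomposition theorem}

\begin{theo}[{Bamler--Li--Mantoulidis \cite[Theorem~1.4]{BLM}}]\label{BLM}
Let $X$ be a $4$-manifold admitting a PSC metric. Then there are a PSC $4$-manifold $M$ and a finite, possibly empty, family of disjoint two-sided spherical space forms in $M$ such that:
\begin{itemize}
\item[(i)] every component of $M$ cut along this family has $b_1=0$;
\item[(ii)] $X$ is obtained from $M$ by surgeries on finitely many disjoint circles.
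\end{itemize}
\end{theo}

In \cite{BLM} the theorem is stated for the orbifold obtained by coning off the boundaries of the components in (i). Our $M$ is the PSC manifold constructed in Step~I of the proof in \cite[Section~4]{BLM}, and property (i) is established in Step~II.

\section{A presentation and a null-bordism from a PSC metric}\label{sec:pres}

Throughout this section $X$ admits a PSC metric, and $M$ is as in Theorem~\ref{BLM}. Let $Z_1,\dots,Z_v$ be the components of the cut manifold, and let $\gamma_1,\dots,\gamma_r$ be the surgery circles. Let $\Gamma$ be the dual graph, with a vertex for each $Z_i$ and an edge for each space form, and let $f\colon M\to\Gamma$ be the collapsing map. Set $g=b_1(\Gamma)$.

\begin{proof}[Proof of Theorem~\ref{factor}]
By van Kampen's theorem, $f_*\colon\pi_1(M)\to\pi_1(\Gamma)$ is onto, and its kernel is normally generated by the images of the groups $\pi_1(Z_i)$. These groups are finitely generated and have finite abelianization. Hence $b_1(M)=g$, and
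\[
\chi(M)=2-2g+b_2(M).
\]
A surgery on a circle raises $\chi$ by two and preserves $\sigma$. Since $|\sigma(M)|\leq b_2(M)$, we obtain
\begin{equation}\label{count}
\chi(X)-|\sigma(X)|=2-2g+2r+b_2(M)-|\sigma(M)|\geq 2-2(g-r).
\end{equation}

We have $\pi_1(X)=\pi_1(M)/\langle\!\langle\gamma_1,\dots,\gamma_r\rangle\!\rangle$. Define $G$ to be the quotient of $\pi_1(X)$ by the normal closure of the images of all $\pi_1(Z_i)$. Taking the two quotients in the opposite order gives
\[
G\cong\pi_1(\Gamma)/\langle\!\langle f_*\gamma_1,\dots,f_*\gamma_r\rangle\!\rangle .
\]
The group $\pi_1(\Gamma)$ is free of rank $g$, so $\df(G)\geq g-r$. With \eqref{count} this proves the inequality.

Now consider a homomorphism from $\pi_1(X)$ to a locally indicable group. The image of $\pi_1(Z_i)$ is finitely generated and does not map onto $\Z$, so it is trivial. Thus the homomorphism factors through $G$.
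\end{proof}

\begin{prop}\label{necessary}
If $\pi=\pi_1(X)$ is locally indicable, then $X$ satisfies \eqref{ineq} and \textup{(B)}.
\end{prop}

\begin{proof}
The identity of $\pi$ factors through the quotient $G$. Hence $G=\pi$, which gives \eqref{ineq}.

Let $V$ be the trace of the surgeries, a cobordism between $M$ and $X$. Seen from $X$ it consists of $3$-handles, so $c$ extends over $V$. The homomorphism $\pi_1(M)\to\pi$ induced by $c|_M$ kills every $\pi_1(Z_i)$, and therefore factors through $f_*$. Since $B\pi$ is aspherical, we have
\[
c|_M\simeq u\circ f
\]
for some $u\colon\Gamma\to B\pi$. It follows that $c_*[X]=u_*f_*[M]=0$. This proves (B) when $\widetilde X$ is not spin.

Suppose that $\widetilde X$ is spin, and choose a normal $1$-smoothing of $X$ covering $c$. It extends over $V$, and so it is bordant to a $\xi$-structure on $M$. After a homotopy, this structure covers $u\circ f$, and thus it lifts to the pullback of $B\to B\pi$ along $u$. Since $u^*w_X\in H^2(\Gamma;\F_2)=0$, this pullback is equivalent over $BSO$ to $\Gamma\times B\mathrm{Spin}$.

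Consequently $M$ is spin, and the class of $X$ in $\Omega_4(\xi)$ is the image of $[M,f]\in\Ospin_4(\Gamma)$. As $\Ospin_3=0$, we have $\Ospin_4(\Gamma)\cong\Ospin_4$, and this group is detected by the signature. The manifold $M$ is spin and PSC, so $\sigma(M)=0$ by the Lichnerowicz theorem. Hence $[M,f]=0$.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec:main}

It remains to find a standard manifold with the right normal $1$-type and the right Euler characteristic. This step works for every group.

\begin{prop}\label{sufficient}
Suppose that $X$ satisfies \textup{(B)}. Let $K$ be a presentation complex of $\pi=\pi_1(X)$ with $2\chi(K)=\chi(X)-|\sigma(X)|$. Then $X$ is stably diffeomorphic to
\[
X_w=D(K,w)\#\sigma(X)\CP
\]
for some $w\in H^2(K;\F_2)$. If $\widetilde X$ is spin, one may take $w=w_X|_K$.
\end{prop}

\begin{proof}
For any $w$, the manifolds $X$ and $X_w$ have the same $\pi_1$, $\chi$ and $\sigma$.

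First suppose that $\widetilde X$ is spin. Then (B) gives $\sigma(X)=0$. For $w=w_X|_K$, the handlebody $W(K,w)$ has a $\xi$-structure inducing an isomorphism on $\pi_1$. Its restriction to $X_w$ is a null-bordant normal $1$-smoothing, and Theorem~\ref{kreck} applies.

Next suppose that $\widetilde X$ is not spin. The fundamental class of $X_w$ vanishes in $H_4(\pi;\Z)$, since $D(K,w)$ bounds over $B\pi$. By Theorem~\ref{kreck} it is enough to choose $w$ so that the universal cover of $X_w$ is not spin. If $\sigma(X)\neq0$, any $w$ will do.

Let $\sigma(X)=0$. We claim that the injection $H^2(\pi;\F_2)\to H^2(K;\F_2)$ is not onto. Assume that it is, and put $U=c^*H^2(\pi;\F_2)\subset H^2(X;\F_2)$. Then
\[
b_2(X;\F_2)=\chi(X)-2+2b_1(\pi;\F_2)=2b_2(K;\F_2)=2\dim U.
\]
The subspace $U$ is isotropic for the cup product because $c_*[X]=0$. Hence $U=U^\perp$. For $x\in U$, Wu's formula gives $w_2(X)\cup x=x\cup x=0$. So $w_2(X)\in U$, and $\widetilde X$ is spin. This contradiction proves the claim.

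Choose $w$ outside the image of $H^2(\pi;\F_2)$. By \eqref{hopf} it is non-zero on $\pi_2(K)$. The group $\pi_2(D(K,w))$ maps onto $\pi_2(K)$, so $w_2(X_w)$ is non-zero on a spherical class, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Standard manifolds admit PSC metrics, so (ii) implies (i). By Proposition~\ref{necessary} and Lemma~\ref{Bstable}, (i) implies (iii).

Assume (iii). The integer $\chi(X)-|\sigma(X)|$ is even and at least $2-2\df(\pi)$. By adding trivial relators to a presentation of maximal deficiency, we obtain a complex $K$ as in Proposition~\ref{sufficient}. This gives (ii).
\end{proof}

\section{Homotopy types of homology $S^1\times S^3$'s with PSC metric}\label{sec:S1S3}

\subsection{Asphericity}
The following criterion is due to Howie \cite{Ho}. We include the short tower argument.

\begin{lem}\label{howie}
Let $K$ be a finite presentation complex with $H_2(K;\Z)=0$ and with locally indicable fundamental group $\pi$. Then $K$ is aspherical.
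\end{lem}

\begin{proof}
Vanishing of $H_2$ passes from a $2$-complex to its subcomplexes. It also passes from a finite $2$-complex to its infinite cyclic covers, because a matrix over $\Z[t^{\pm1}]$ is injective if it is injective at $t=1$.

It suffices to prove $H_2(E)=0$ for every finite connected subcomplex $E\subset\widetilde K$. We construct finite complexes $K_j$ with $H_2(K_j)=0$, together with factorizations $E\to K_j\to K$ of the projection in which $E\to K_j$ is onto. Let $K_0$ be the image of $E$ in $K$.

If the image of $\pi_1(K_j)$ in $\pi$ is non-trivial, then it maps onto $\Z$. This defines a connected infinite cyclic cover of $K_j$. The complex $E$ lifts to this cover, since $\pi_1(E)$ maps trivially to $\pi$. Let $K_{j+1}$ be the image of a lift. It has more cells than $K_j$, for otherwise the cover would have a section.

No $K_j$ has more cells than $E$, so the process stops at some $j$ for which $\pi_1(K_j)\to\pi$ is trivial. Then the inclusion $E\subset\widetilde K$ factors through $K_j$. Hence $E\cong K_j$, and $H_2(E)=0$.
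\end{proof}

\subsection{Cancellation}
Put $\Lambda=\Z\pi$, and let $\lambda$ denote the $\Lambda$-valued intersection form on $\pi_2$. We use the following special case of the realization of transvections by Cappell and Shaneson.

\begin{theo}[{\cite[Theorem~1.5]{CS}}]\label{CS}
Let $P$ be a $4$-manifold with a connected summand $S^2\times S^2$, and let $x\in\pi_2(P)$ be represented by an embedded sphere with trivial normal bundle. Let $e,e'$ be the classes of the two factors of the last summand of $P\#(S^2\times S^2)$. Then this manifold has a diffeomorphism that induces the identity on $\pi_1$ and acts on $\pi_2$ by
\[
e\mapsto e,\qquad e'\mapsto e'+x,\qquad y\mapsto y-\lambda(y,x)e\quad(y\in\pi_2(P)).
\]
\end{theo}

\begin{prop}\label{cancel}
Let $K$ be an aspherical presentation complex. If $X$ is stably diffeomorphic to $D=D(K,w)$, then $X$ is homotopy equivalent to $D$.
\end{prop}

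\begin{proof}
Write $Z=D\#n(S^2\times S^2)\cong X\#n(S^2\times S^2)$ with $n\geq2$, and identify all fundamental groups through this diffeomorphism. We have two orthogonal decompositions
\[
\pi_2(Z)=\pi_2(D)\oplus H=\pi_2(X)\oplus H',
\]
in which $H$ and $H'$ are free of rank $2n$ with hyperbolic forms.

Since $\pi_2(W(K,w))=0$, the module $\pi_2(D)$ is generated by the belt spheres of the $2$-handles. They are disjoint and have trivial normal bundles. Hence $\lambda$ vanishes on $\pi_2(D)$, and $R=\pi_2(D)$ is the radical of $\pi_2(Z)$. By the second decomposition we have $R\subset\pi_2(X)$ and
\[
\Lambda^{2n}\cong\pi_2(Z)/R\cong(\pi_2(X)/R)\oplus\Lambda^{2n}.
\]
By Kaplansky's theorem \cite{Ka}, a surjective endomorphism of $\Lambda^{2n}$ is injective. So $\pi_2(X)=R$. Thus $H$ and $H'$ are both complements of $R$, and
\[
H'=\{h+\theta(h)\mid h\in H\}
\]
for a homomorphism $\theta\colon H\to R$.

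As an abelian group, $R$ is generated by the translates of the belt spheres under $\pi$. Apply Theorem~\ref{CS} to such a generator $x$, taking for $e'$ any member of the standard basis of $H$. Since $x$ lies in the radical, the resulting diffeomorphism of $Z$ adds $x$ to $e'$, and it fixes $R$ and the other members of the basis. A composition of these diffeomorphisms and their inverses sends $h$ to $h+\theta(h)$ for every $h\in H$. After changing the identification $Z\cong X\#n(S^2\times S^2)$, we may therefore assume that $H=H'$.

Let $Z^+$ be obtained from $Z$ by attaching $3$-cells along a basis of $H$. Consider the collapsing maps $Z\to D$ and $Z\to X$. Both are onto on $\pi_2$ with kernel $H$, and both are isomorphisms on $\pi_1$ and on $H_i(-;\Lambda)$ for $i\neq2$. They extend over $Z^+$. The attaching classes are linearly independent, so $H_2(Z^+;\Lambda)=\pi_2(Z)/H$ and the other homology groups are those of $Z$. By Whitehead's theorem both extensions are homotopy equivalences.
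\end{proof}

\begin{proof}[Proof of Theorem~\ref{S1S3}]
(i) Since $\chi(X)=\sigma(X)=0$, Proposition~\ref{necessary} gives (B) and $\df(\pi)\geq1$. On the other hand $\df(\pi)\leq b_1(\pi)=1$. Let $K$ be any presentation complex of $\pi$ with $\chi(K)=0$. Then $H_2(K;\Z)$ is free of rank zero, so $K$ is aspherical by Lemma~\ref{howie}. Propositions~\ref{sufficient} and \ref{cancel} give $X\simeq D(K,w)$ for some $w$.

(ii) The class $w_2(D(K,w))$ is pulled back from $K=B\pi$. So $\widetilde X$ is spin in (i), and we may take $w=w_X$ there. Hence the pair $(\pi,w_X)$ determines the homotopy type of $X$. Conversely, this pair is a homotopy invariant, because $w_2$ is. Finally, for any pair as in the statement, $D(K,w)$ is a PSC manifold with $\chi=0$ and $b_1=1$. It is thus a rational homology $S^1\times S^3$ realizing the pair.

(iii) Necessity follows from (i). Suppose that $\df(\pi)=1$. As above, $B\pi$ is a $2$-complex $K$ with $\chi(K)=0$, and now $K$ has the integral homology of a circle. Hence $\Ospin_4(B\pi)\cong\Ospin_4$. The manifold $X$ is spin and has signature zero, so it satisfies (B). Propositions~\ref{sufficient} and \ref{cancel} show that $X\simeq D(K,0)$.
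\end{proof}

\section{Examples}\label{sec:ex}

In this section we prove Theorem~\ref{example}. The torus $T^4$ has a much smaller Euler characteristic than \eqref{ineq} allows. We kill its bordism class by an HNN extension that needs only four new relators, chosen so that the second homology of $T^4$ survives with suitable local coefficients.

Let $C$ be the companion matrix of $p(z)=z^4-86z^3+2$, and set $A=2I-7C$. Then
\[
\det A=7^4p(2/7)=16-4816+4802=2.
\]
Moreover $A\equiv C$ and $p(z)\equiv z^4$ modulo $2$. The three properties that we use are therefore
\begin{equation}\label{A}
\det A=2,\qquad A^4\equiv0\pmod 2,\qquad A\equiv2I\pmod 7.
\end{equation}

Regard $A$ as an endomorphism of $\Z^4=\langle x_1,\dots,x_4\rangle$, and define
\begin{equation}\label{pres}
\pi=\bigl\langle x_1,\dots,x_4,t\ \big|\ [x_i,x_j]\ \ (i<j),\quad tx_it^{-1}A(x_i)^{-1}\ \ (1\leq i\leq 4)\bigr\rangle .
\end{equation}
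This is the semidirect product of $\bigcup_nA^{-n}\Z^4\subset\Q^4$ with $\Z$. It is thus metabelian and locally indicable. The mapping torus of the covering map $A\colon T^4\to T^4$ is a model for $B\pi$.

Fix a spin structure on $T^4\#(S^1\times S^3)$, whose fundamental group is $\Z^4*\langle t\rangle$. Let $X$ be the result of surgeries on four disjoint circles representing $tx_it^{-1}A(x_i)^{-1}$, framed so that the spin structure extends over the trace. Then $X$ is spin, and
\[
\pi_1(X)=\pi,\qquad \sigma(X)=0,\qquad \chi(X)=-2+4\cdot2=6.
\]

\begin{lem}\label{null}
We have $[X,c]=0$ in $\Ospin_4(B\pi)$.
\end{lem}

\begin{proof}
Let $\iota\colon T^4\to B\pi$ be the inclusion. The trace of the surgeries is a spin bordism over $B\pi$, and $S^1\times S^3$ bounds $S^1\times D^4$ over $B\pi$. Hence $[X,c]=\iota_*[T^4,\mathrm{id}]$. Since $\sigma(T^4)=0$, the class $[T^4,\mathrm{id}]$ lies in the reduced group $\widetilde\Omega^{\mathrm{spin}}_4(T^4)$.

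By the Atiyah--Hirzebruch spectral sequence, this group has a finite filtration, natural with respect to $A$, whose quotients are subquotients of
\[
H_4(T^4;\Z),\qquad H_3(T^4;\F_2),\qquad H_2(T^4;\F_2).
\]
By \eqref{A}, the map $A_*$ is multiplication by $2$ on the first group, and it is nilpotent on the other two. So $A_*-1$ is bijective on each quotient, and hence on $\widetilde\Omega^{\mathrm{spin}}_4(T^4)$.

In the mapping torus we have $\iota\circ A\simeq\iota$, and so $\iota_*\circ(A_*-1)=0$. Therefore $\iota_*$ vanishes on the reduced group.
\end{proof}

\begin{lem}\label{def}
There is a one-dimensional representation $L$ of $\pi$ over $\F_7$ with
\[
b_0(\pi;L)=b_1(\pi;L)=0,\qquad b_2(\pi;L)=6.
\]
Moreover, $\df(\pi)=-5$.
\end{lem}

\begin{proof}
Let $L$ be pulled back from the base circle of the mapping torus, with monodromy chosen so that the Wang sequence reads
\[
\cdots\to H_k(T^4;\F_7)\xrightarrow{\,2A_*-1\,}H_k(T^4;\F_7)\to H_k(\pi;L)\to H_{k-1}(T^4;\F_7)\to\cdots .
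\]
By \eqref{A}, the map $2A_*-1$ is multiplication by $2^{k+1}-1$ in degree $k$. For $k=0,1,2$ this scalar equals $1,3,0$ in $\F_7$. As $b_2(T^4)=6$, the Betti numbers are as stated.

For any presentation complex $K$ of $\pi$, it follows that
\[
\chi(K)=b_2(K;L)\geq b_2(\pi;L)=6.
\]
Hence $\df(\pi)\leq-5$. The presentation \eqref{pres} has five generators and ten relators, so equality holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
(i) The first assertion is Lemma~\ref{null}. It implies that the spin $5$-manifold $X\times S^1$ is null-bordant over $B\pi\times S^1$, which is the classifying space of its fundamental group. A closed connected spin manifold of dimension at least five with this property admits a PSC metric, by the bordism theorem \cite{GL,RS}.

(ii) Combine Corollary~\ref{geography} with Lemma~\ref{def}.

(iii) We apply Corollary~\ref{twisted} to the projection $\pi*\pi_1(N)\to\pi$ and the representation $L$. The restriction of $L$ to $\pi_1(N)$ is trivial, and $H_1(N;\F_7)=0$. So the Mayer--Vietoris sequence of the free product gives $b_0(X\#N;L)=b_1(X\#N;L)=0$. Since $\pi$ is a retract of $\pi_1(X\#N)$, the map $H_2(X\#N;L)\to H_2(\pi;L)$ is onto and has rank $6$.

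These quantities are homotopy invariants. A PSC manifold homotopy equivalent to $X\#N$ would therefore satisfy
\[
12\leq\chi-|\sigma|=6+2\min\{b^+(N),b^-(N)\}\leq10,
\]
which is impossible.
\end{proof}

\begin{rem}
The example explains why vanishing of the fundamental class gives less than \eqref{ineq}. Poincar\'e duality pairs $L$ with its dual $L^*$. Put $\mu(L)=b_0(\pi;L)-b_1(\pi;L)+b_2(\pi;L)$. If $c_*[X]=0$, then $H^2(\pi;L)$ and $H^2(\pi;L^*)$ annihilate each other in the cohomology of $X$, and this yields only $\chi(X)\geq\mu(L)+\mu(L^*)$. A PSC metric forces $\chi(X)\geq2\mu(L)$. In our example $\mu(L)=6$ and $\mu(L^*)=0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BLM} R.~H. Bamler, C.~Li and C.~Mantoulidis, \emph{Decomposing 4-manifolds with positive scalar curvature}, Adv. Math. \textbf{430} (2023); arXiv:2206.09335.

\bibitem{BP} B.~Baumslag and S.~J. Pride, \emph{Groups with two more generators than relators}, J. London Math. Soc. (2) \textbf{17} (1978).

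\bibitem{CS} S.~E. Cappell and J.~L. Shaneson, \emph{On four dimensional surgery and applications}, Comment. Math. Helv. \textbf{46} (1971).

\bibitem{Ca} R.~Carr, \emph{Construction of manifolds of positive scalar curvature}, Trans. Amer. Math. Soc. \textbf{307} (1988).

\bibitem{CZ} Z.~Chen and H.~Zhang, \emph{Fundamental groups of closed four-manifolds with positive biorthogonal curvature}, arXiv:2611.20037.

\bibitem{GL} M.~Gromov and H.~B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. (2) \textbf{111} (1980).

\bibitem{HKT} I.~Hambleton, M.~Kreck and P.~Teichner, \emph{Topological 4-manifolds with geometrically two-dimensional fundamental groups}, J. Topol. Anal. \textbf{1} (2009).

\bibitem{HW} J.-C. Hausmann and S.~Weinberger, \emph{Caract\'eristiques d'Euler et groupes fondamentaux des vari\'et\'es de dimension 4}, Comment. Math. Helv. \textbf{60} (1985).

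\bibitem{Hi} J.~A. Hillman, \emph{Strongly minimal $PD_4$-complexes}, Topology Appl. \textbf{156} (2009).

\bibitem{Ho} J.~Howie, \emph{On locally indicable groups}, Math. Z. \textbf{180} (1982).

\bibitem{Ka} I.~Kaplansky, \emph{Fields and rings}, University of Chicago Press, 1969.

\bibitem{KL} P.~Kirk and C.~Livingston, \emph{The geography problem for 4-manifolds with specified fundamental group}, Trans. Amer. Math. Soc. \textbf{361} (2009).

\bibitem{KT20} H.~Konno and M.~Taniguchi, \emph{Positive scalar curvature and 10/8-type inequalities on 4-manifolds with periodic ends}, Invent. Math. \textbf{222} (2020).

\bibitem{KT} H.~Konno and M.~Taniguchi, \emph{Positive scalar curvature and homology cobordism invariants}, J. Topol. \textbf{16} (2023).

\bibitem{Kr} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. (2) \textbf{149} (1999).

\bibitem{KS} A.~Kumar and B.~Sen, \emph{Positive scalar curvature and exotic structures on simply connected four manifolds}, arXiv:2501.01113.

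\bibitem{Le} C.~LeBrun, \emph{Scalar curvature and product manifolds}, arXiv:2607.14244.

\bibitem{Lin} J.~Lin, \emph{The Seiberg--Witten equations on end-periodic manifolds and an obstruction to positive scalar curvature metrics}, J. Topol. \textbf{12} (2019).

\bibitem{MT} A.~Mantione and R.~Torres, \emph{Geography of 4-manifolds with positive scalar curvature}, arXiv:2105.12162.

\bibitem{OA} OpenAI, \emph{Positive scalar curvature forces rational inessentiality}, preprint, 2026, github.com/openai/math.

\bibitem{Ro} J.~Rosenberg, \emph{Manifolds of positive scalar curvature: a progress report}, Surveys in Differential Geometry XI, International Press, 2007.

\bibitem{RS} J.~Rosenberg and S.~Stolz, \emph{Metrics of positive scalar curvature and connections with surgery}, Surveys on Surgery Theory, Vol.~2, Princeton University Press, 2001.

\bibitem{SY} R.~Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. \textbf{28} (1979).

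\end{thebibliography}

\end{document}
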